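\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\bA{{\mathbb A}}
\def\cI{\mathcal{I}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fP{\mathfrak{P}}
\def\one{\mathbf{1}}
\def\reg{{\rm reg}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Bernstein-Sato roots beyond monomial ideals]
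{Roots of Bernstein-Sato polynomials beyond monomial ideals:
a reciprocity law in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Budur, Musta\c{t}\v{a} and Saito proved that the invariants
$\nu^J_{\fa}(p^e)$ of a monomial ideal are linear in $p^e$ on congruence
classes, and that the constant terms are exactly the roots of the
Bernstein-Sato polynomial. We prove a linear formula for a class that
contains all ideals with monomial integral closure and all invariant ideals
on multiplicity-free spaces. Congruence classes have to be replaced by
Frobenius classes in a number field, which may be non-abelian. We determine
which roots occur as constant terms. For ideals with monomial integral
closure all roots occur in two variables, but not always in three.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein-Sato polynomial $b_{\fa}(s)$ of an ideal $\fa$ in a polynomial
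ring was defined in \cite{BMS1}. Its roots are related to invariants of the
reductions of $\fa$ mod $p$, and for monomial ideals this relation was worked
out by Budur, Musta\c{t}\v{a} and Saito in \cite{BMS2}. Here we extend their
results to a much larger class of ideals, for which no combinatorial
description of the invariants is available.

Throughout, $\fa$ and $J$ are nonzero ideals in $\ZZ[X]=\ZZ[X_1,\ldots,X_n]$
that remain proper over $\QQ$, and $\fa$ lies in the radical of $J$. Following
Musta\c{t}\v{a}, Takagi and Watanabe \cite{MTW}, for a large prime $p$ and
$e\geq 1$ we put
$$\nu^J_{\fa}(p^e):=\max\{\ell\geq 0\mid \fa_p^{\ell}\not\subseteq
J_p^{[p^e]}\},$$
where $\fa_p$ and $J_p$ are the images in $\FF_p[X]$. (For the version
localized at the origin, see Remark~\ref{local}.) This number is a root of
$b_{\fa}$ modulo $p$. A problem posed in \cite{MTW} asks for conditions under
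which it is a polynomial in $p$ on each congruence class modulo an integer
depending only on $\fa$. The constant terms of these polynomials are then
roots of $b_{\fa}$, and one wants to know which roots appear. The two main
theorems of \cite{BMS2} say that for a monomial ideal one has
$\nu^J_{\fa}(p^e)=\alpha p^e+\gamma$, with $\gamma$ determined by a congruence
class of $p^e$, and that every root of $b_{\fa}$ is such a $\gamma$.

We prove a formula of the same shape for the ideals \emph{of Artin type}, a
class defined in \S 4 by a vanishing condition on a resolution of
singularities. The constant term now depends on a Frobenius class in a number
field attached to $\fa$ (Theorem~\ref{main}), and we describe in
characteristic zero the roots that occur (Theorem~\ref{which}). The class
includes every ideal that is invariant under a multiplicity-free group action.
For those ideals congruence classes suffice, so the problem from \cite{MTW}
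has a positive answer as it was posed (Theorem~\ref{spherical}). This covers
monomial ideals, as well as determinantal and Pfaffian ideals with their sums,
products and symbolic powers.

The class also includes every \emph{non-degenerate} ideal, by which we mean an
ideal whose integral closure in $\QQ[X]$ is monomial. For example, this is the
case for any ideal generated by forms of equal degree with no common zero
besides the origin. No genericity is required of the coefficients.

\begin{corollary}\label{intro}
Let $\fa$ be a non-degenerate ideal.
\begin{enumerate}
\item[(i)] There is a finite Galois extension $K$ of $\QQ$ with the following
property. For every $J$ there are a rational number $\alpha>0$ and a class
function $\gamma_J$ on $\Gal(K/\QQ)$, whose values are roots of $b_{\fa}$,
such that
$$\nu^J_{\fa}(p^e)=\alpha p^e+\gamma_J(\Fr_p^e)
\quad\text{for all }p\gg 0\text{ and all }e\geq 1.$$
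\item[(ii)] If $n=2$, or if $\fa$ has the same integral closure as an ideal
$(X_1^{d_1},\ldots,X_k^{d_k})$, then every root of $b_{\fa}$ is equal to
$\gamma_J(1)$ for some $J$.
\end{enumerate}
\end{corollary}

Neither theorem of \cite{BMS2} extends word for word to all non-degenerate
ideals. For $\fa=(x^8+2y^8,\,x^4y^4,\,x^6y^3+x^3y^6)$, a suitable $J$, and
$p\equiv 1$ (mod $8$), the number $\nu^J_{\fa}(p)$ detects whether $2$ is an
eighth power mod $p$. Hence $K$ cannot be taken abelian, and in fact the
splitting law of every number field is encoded by some such invariant. On the
other hand, a non-degenerate ideal in three variables can have a root that is
not a value of any $\gamma_J$. Note also that some hypothesis on $\fa$ is
needed in (i): it fails for the cusp and for cones over elliptic curves, whose
$F$-pure thresholds vary with $p$ (see \cite[\S 4]{MTW}).

Let us compare with earlier work. The leading coefficient $\alpha$ is governed
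by test ideals. These are known for non-degenerate ideals by \cite{HY}, and
for sums of products of determinantal ideals by \cite{HV}. The constant term
is finer, since it does not depend only on the integral closure.
Quinlan-Gallego \cite{QG2} deduced from \cite{BMS2} that for monomial $\fa$
and $p\gg 0$, the Bernstein-Sato roots of $\fa_p$ are the roots of $b_{\fa}$.
Theorems~\ref{which} and \ref{all} extend this to the ideals in (ii).
Uniformity on congruence classes for a different invariant of monomial ideals,
their Frobenius powers, is proved in \cite{AU}. Our proofs use the description
of $\nu^J_{\fa}$ by the Cartier operator from \cite{BlMS}, the deformation to
the normal cone as in \cite{BMS1}, and a surjectivity theorem of Hara and of
Mehta and Srinivas. The study of test ideals through the Frobenius action on
the strata of a log resolution goes back to \cite{MuS}.

\medskip

The paper is arranged as follows. In \S 2 we collect the results that we
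quote. In \S 3 we compute the image under the Cartier operator of a module of
top-degree forms defined over $\QQ$; this is the main step. We apply it to the
invariants $\nu^J_{\fa}$ in \S 4, and in \S 5 we prove that all roots are
obtained in the cases listed above. The examples are in \S 6.

\section{The Cartier operator and reduction mod $p$}

Fix nonzero generators $f_1,\ldots,f_r$ of $\fa$. By \cite[\S 2]{BMS1},
$b_{\fa}$ is the monic polynomial $b$ of least degree for which there is a
relation
\begin{equation}\label{feq}
b(s_1+\cdots+s_r)\prod_jf_j^{s_j}=\sum_cP_c\cdot\prod_{c_j<0}
\binom{s_j}{-c_j}\prod_jf_j^{s_j+c_j},
\end{equation}
where $c$ runs over finitely many vectors in $\ZZ^r$ with $\sum_jc_j=1$, and
$P_c\in\CC[X,\partial_X,s]$. Its roots are negative rational numbers. For an
equivalent definition, let $\delta$ be the canonical generator of the left
$\cD$-module direct image of $\CC[X]$ by the graph embedding $w=f(X)$. Let
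$V^1\cD$ be spanned over $\CC[X,\partial_X]$ by the $w^a\partial_w^{a'}$ with
$|a|>|a'|$. Then (\ref{feq}) can be replaced by
\begin{equation}\label{veq}
b\Big(-\sum_j\partial_{w_j}w_j\Big)\delta\in V^1\cD\cdot\delta .
\end{equation}

\begin{proposition}[{\cite{MTW}, \cite[Proposition 2.2]{BMS2}}]\label{cong}
If $p\gg 0$, then $b_{\fa}(\nu^J_{\fa}(p^e))\equiv 0\pmod p$ for all
$e\geq 1$.
\end{proposition}

The proof in \cite{BMS2} uses only (\ref{feq}) and the stability of
$J_p^{[p^e]}$ under derivations, so it applies with or without localization at
the origin.

We use the standard conventions for reduction. Given finitely many varieties,
coherent sheaves and maps over a number field $K$, we choose models over a
localization of the ring of integers, and we denote reduction at a prime $\fP$
by a subscript. The reduction of a finitely generated module of forms is the
module generated by the reductions of fixed generators. By generic freeness,
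kernels, images and cohomology groups commute with reduction at almost all
$\fP$. In particular, an inclusion of finitely generated submodules holds at
almost all primes if it holds over $K$, and fails at almost all primes
otherwise. If $K/\QQ$ is Galois, $\Fr_{\fP}$ is the automorphism with
$\Fr_{\fP}(\lambda)\equiv\lambda^p$ (mod $\fP$), and $\Fr_p$ is its conjugacy
class.

On a smooth variety over a finite field of characteristic $p$, the Cartier
operator $C$ acts additively on rational forms of top degree. It satisfies
$C(g^p\eta)=gC(\eta)$. In \'etale coordinates $u$, and with
$du/u=\bigwedge_i du_i/u_i$, it sends $u^{\beta}du/u$ to $u^{\beta/p}du/u$ if
$p$ divides $\beta$, and to zero otherwise. It preserves regular forms, kills
exact forms, and commutes with \'etale pull-back. For an ideal $\fb$ in a
polynomial ring, define $C^e(\fb)$ by $C^e(\fb\,dX)=C^e(\fb)\,dX$. By
\cite[Proposition 2.5]{BlMS},
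\begin{equation}\label{root}
\fb\subseteq J^{[p^e]}\quad\text{if and only if}\quad C^e(\fb)\subseteq J.
\end{equation}

\begin{lemma}\label{hara}
Let $Z$ be a smooth variety over $\QQ$, projective and generically finite over
an affine variety, and let $c$ be a nonzero regular function on $Z$. Put
$H=H^0(Z,\omega_Z)$. If $p\gg 0$, then $C^e(cH_p)=H_p$ for all $e\geq 1$.
\end{lemma}

\begin{proof}
We use the surjectivity theorem of Hara \cite[\S\S 3--4]{Ha} (see also
\cite{MeS}). It says that if $Z$ is a projective resolution of a normal affine
variety and $\Theta$ is an ample $\QQ$-divisor on $Z$ with simple normal
crossing support, then
$$C\colon H^0(Z_p,\omega(\lceil p\Theta\rceil))\longrightarrow
H^0(Z_p,\omega(\lceil\Theta\rceil))$$
is surjective for $p\gg 0$. Our $Z$ is a resolution of
$\Spec H^0(Z,\mathcal{O}_Z)$. After further blow-ups, which do not change $H$,
there is a divisor $F\geq{\rm div}(c)$ with simple normal crossing support
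such that $-F$ is ample. Taking $\Theta=-\varepsilon F$ with $\varepsilon>0$
small gives $C(cH_p)=H_p$. In particular $C(H_p)=H_p$, and we may iterate.
\end{proof}

\section{Residues and images of the Cartier operator}

In this section $A$ is a finitely generated $\QQ$-domain of dimension $d$. We
fix a projective birational morphism $Y\to\Spec A$ with $Y$ smooth, and a
reduced simple normal crossing divisor $D$ on $Y$. A \emph{stratum} is an
irreducible component of an intersection of components of $D$; we count $Y$
itself as a stratum. A stratum is \emph{contracted} if its image in $\Spec A$
has smaller dimension. We assume that
\begin{equation}\tag{$*$}
H^0(Z,\omega_Z)=0\quad\text{for every contracted stratum }Z.
\end{equation}
We consider the $A$-modules
$$\Omega_{\reg}=H^0(Y,\omega_Y)\ \subseteq\ \Omega=H^0(Y,\omega_Y(D))\
\subseteq\ \Omega_*=H^0(Y\smallsetminus D,\omega_Y).$$
Our aim is to compute $C^e(M_p)$ for every finitely generated $A$-submodule
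$M$ of $\Omega_*$.

For $0\leq m\leq d$, let $Z_m$ be the disjoint union of the $m$-dimensional
strata that are not contracted. Let $T_m\subseteq\Spec A$ be its image, with
radical ideal $I_m$. Choose $t=(t_1,\ldots,t_m)$ in $A$, depending on $m$, that
make $T_m$ finite over $\bA^m$. The rings of rational functions
$B_m\subseteq E_m$ of $T_m$ and $Z_m$ are finite \'etale $\QQ(t)$-algebras, so
the derivations $\partial_i=\partial/\partial t_i$ act on them. (They are zero
if $Z_m$ is empty.) We identify rational top forms on $Z_m$ with $E_m$ by means
of $dt$. Then $H_m=H^0(Z_m,\omega)$ is a finitely generated $\QQ[t]$-module
that spans $E_m$ over $\QQ(t)$.

Let $Z$ be a component of $Z_m$, and fix local equations $u$ for the components
of $D$ that contain $Z$. Then $(u,t)$ are \'etale coordinates on an affine open
set meeting $Z$ in a dense subset $Z^{\circ}$, and they identify the completion
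along $Z^{\circ}$ with $\mathcal{O}(Z^{\circ})[[u]]$. Every $\eta\in\Omega_*$
has a Laurent expansion
$$\eta=\sum_{\beta}g_{\beta}u^{\beta}\,\frac{du}{u}\wedge dt .$$
Taking $g_0$ on each component defines a $\QQ[t]$-linear map
$\rho_m\colon\Omega_*\to E_m$. On $\Omega$ this is the iterated Poincar\'e
residue, and so it is $A$-linear there. The construction can be carried out on
a model, and the formula for $C$ in coordinates shows that
$C\rho_m=\rho_mC$ after reduction. Finally, the elements of $M$ have poles of
bounded order, whence
\begin{equation}\label{kill}
\rho_m(I_m^kM)=0\quad\text{for }k\gg 0 .
\end{equation}

Put $\Omega_{[m]}=\{\eta\in\Omega\mid\rho_j(\eta)=0\text{ for all }j<m\}$. Thus
$\Omega_{[0]}=\Omega$ and $\Omega_{[d+1]}=0$.

\begin{lemma}\label{filt}
We have $\rho_m(\Omega_{[m]})\subseteq H_m$ and $\Omega_{[d]}=\Omega_{\reg}$.
The same holds after reduction at almost all primes.
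\end{lemma}

\begin{proof}
Suppose that $\eta\in\Omega$ has zero residue along all strata of dimension
$<m$. Its residue along a stratum of dimension $m$ is then a logarithmic form
without residues, hence a regular form. By $(*)$, which persists under
reduction, this form is zero if the stratum is contracted. By induction on $m$,
$\Omega_{[m]}$ consists of the forms with zero residue along \emph{all} strata
of dimension $<m$. Both assertions follow.
\end{proof}

We now introduce the number field. For each $m$, choose a finite Galois
extension $\widetilde E_m$ of $\QQ(t)$ that splits $E_m$. After adjoining
constants, we may assume that the algebraic closure of $\QQ$ in
$\widetilde E_m$ is the same Galois extension $K$ of $\QQ$ for all $m$. Note
that $K$ does not depend on $M$. Let $\Xi_m$ be the set of
$\QQ(t)$-homomorphisms $E_m\to\widetilde E_m$, and put
$\Gamma_m=\Gal(\widetilde E_m/K(t))$. We have
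$$E_m\otimes_{\QQ(t)}\widetilde E_m=\widetilde E_m^{\,\Xi_m},\qquad
E_{m,K}:=E_m\otimes_{\QQ}K=\big(\widetilde E_m^{\,\Xi_m}\big)^{\Gamma_m},$$
where $\Gamma_m$ acts both on the entries and on the indices. Divide $\Xi_m$
into \emph{blocks} according to the restriction to $B_m$. Let
$\Delta_m\subseteq{\rm GL}(\ZZ^{\Xi_m})$ be the finite group generated by the
permutations coming from $\Gamma_m$ and by the changes of sign on single
blocks.

A matrix $\epsilon\in\End_{\Delta_m}(K^{\Xi_m})$ acts on $E_{m,K}$, and it
commutes with $B_m$ and with the $\partial_i$. It also preserves $H_{m,K}$.
Indeed, take a smooth model of $\widetilde E_m$, projective over $\bA^m$, on
which every element of $\Xi_m$ defines a morphism to $Z_m$. A rational top form
on $Z_{m,K}$ is regular exactly when all of its pull-backs to this model are
regular, and $\epsilon$ replaces these pull-backs by constant linear
combinations of them. After reduction at $\fP$, the operator $C$ acts on each
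pull-back separately and extracts $p$th roots of constants. Therefore, for
almost all $\fP$ and all $e$,
\begin{equation}\label{twist}
C^e\circ\epsilon=\sigma^{-1}(\epsilon)\circ C^e,\qquad\sigma=\Fr_{\fP}^e,
\end{equation}
where $\sigma^{-1}$ is applied to the entries of the matrix.

Let $V_m(M)\subseteq E_m$ be the smallest $\QQ(t)$-subspace that contains
$\rho_m(M)$ and is stable under all $\partial_i$.

\begin{lemma}\label{const}
There is a unique subspace $W_m(M)\subseteq K^{\Xi_m}$ such that
$V_m(M)\otimes_{\QQ(t)}\widetilde E_m=W_m(M)\otimes_K\widetilde E_m$. It is
stable under $\Delta_m$.
\end{lemma}

\begin{proof}
Consider the reduced echelon basis of $V_m(M)\otimes\widetilde E_m$. A
derivative of a basis vector lies in the same space and vanishes in the pivot
positions, so it is zero. The basis therefore has entries in $K$, and its
$K$-span is $W_m(M)$. Uniqueness and stability under $\Gamma_m$ are clear.

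It remains to see that $V_m(M)$ is a $B_m$-module. For $k\gg 0$ put
$A'=(A/I_m^k)\otimes_{\QQ[t]}\QQ(t)$. Its reduced quotient $B_m$ is \'etale
over $\QQ(t)$, and so it lifts to a subalgebra of $A'$. By uniqueness of such
liftings, the map $A'\to\QQ(Z)[[u]]/(u)^k$ sends this subalgebra into
$\QQ(Z)$, for each component $Z$ of $Z_m$. Hence the map
$M\otimes_AA'\to E_m$ induced by $\rho_m$ is $B_m$-linear. Its image is a
$B_m$-module, and by the Leibniz rule so is $V_m(M)$.
\end{proof}

Choose a $\Delta_m$-equivariant projector $\epsilon_m$ of $K^{\Xi_m}$ onto
$W_m(M)$. Its image on $E_{m,K}$ is $V_m(M)_K$. For $\sigma\in\Gal(K/\QQ)$, the
matrix $\epsilon_m^{\sigma}:=\sigma^{-1}(\epsilon_m)$ is again a
$\Delta_m$-equivariant projector. We define
$$M^{\sigma}:=\{\eta\in\Omega_K\mid(1-\epsilon_m^{\sigma})\rho_m(\eta)=0
\text{ for all }m\}.$$
This is an $A_K$-submodule of $\Omega_K$. It depends only on the subspaces
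$\sigma^{-1}W_m(M)$, and it increases with $M$. The module $M^1$, attached to
the identity element, is defined over $\QQ$.

\begin{proposition}\label{key}
For almost all primes $\fP$ of $K$ and for all $e\geq 1$,
\begin{equation}\label{keyeq}
C^e(M_{\fP})=(M^{\sigma})_{\fP},\qquad\text{where }\sigma=\Fr_{\fP}^e .
\end{equation}
Moreover, for all $\sigma$ and $m$ we have
\begin{equation}\label{gr}
\rho_m(M^{\sigma}\cap\Omega_{[m],K})=\epsilon_m^{\sigma}H_{m,K}.
\end{equation}
\end{proposition}

\begin{proof}
Put $M'=C^e(M_{\fP})$. If $p$ exceeds the pole orders of the generators of $M$,
the formula for $C$ in coordinates gives $M'\subseteq\Omega_{\fP}$. Since
$(1-\epsilon_m)\rho_m(M)=0$, it follows from (\ref{twist}) that
$(1-\epsilon_m^{\sigma})\rho_m(M')=0$. Hence $M'\subseteq(M^{\sigma})_{\fP}$.

We claim that for every $m$,
\begin{equation}\label{claim}
\rho_m(M'\cap\Omega_{[m],\fP})\supseteq\epsilon_m^{\sigma}H_{m,\fP}.
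\end{equation}
Let $t$ be the functions chosen for this $m$. The $T_j$ with $j<m$ do not
dominate $\bA^m$. By (\ref{kill}), there is therefore a nonzero $c\in\QQ[t]$
with $\rho_j(cM)=0$ for all $j<m$. Consequently
$C^e(cM_{\fP})\subseteq M'\cap\Omega_{[m],\fP}$.

Put $P=\rho_m(cM)=c\rho_m(M)$ and
$P_k=\sum_{|\beta|\leq k}\partial^{\beta}P$. Each $P_k$ is a $\QQ[t]$-module,
and for $k\gg 0$ it spans $V_m(M)$ over $\QQ(t)$. Since $\epsilon_mH_{m,K}$ is
a finitely generated $K[t]$-submodule of $V_m(M)_K$, we can find $k$ and a
nonzero $c'\in\QQ[t]$ such that $c'\epsilon_mH_{m,K}\subseteq P_{k,K}$. This
inclusion persists at almost all primes. As $C$ kills exact forms, the
reductions of $P_k$ and $P$ have the same image under $C^e$. Using
(\ref{twist}) and Lemma~\ref{hara}, we obtain
$$\rho_m\big(C^e(cM_{\fP})\big)=C^e(P_{\fP})\supseteq
C^e(c'\epsilon_mH_{m,\fP})=\epsilon_m^{\sigma}C^e(c'H_{m,\fP})
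=\epsilon_m^{\sigma}H_{m,\fP}.$$
This proves (\ref{claim}). The primes that we excluded do not depend on $e$.

Now let $\eta\in(M^{\sigma})_{\fP}\cap\Omega_{[m],\fP}$. By Lemma~\ref{filt},
$\rho_m(\eta)$ lies in $\epsilon_m^{\sigma}H_{m,\fP}$. By (\ref{claim}), we can
subtract from $\eta$ an element of $M'$ so that the difference lies in
$(M^{\sigma})_{\fP}\cap\Omega_{[m+1],\fP}$. Doing this for $m=0,\ldots,d$ gives
(\ref{keyeq}).

In (\ref{gr}), the inclusion $\subseteq$ follows from Lemma~\ref{filt}. The
opposite inclusion holds at infinitely many primes, by (\ref{claim}) and
Chebotarev's theorem. It therefore holds over $K$.
\end{proof}

\begin{corollary}\label{extreme}
The space $W_m(\Omega)$ is Galois stable and contains $W_m(M)$ for every $M$.
If $M\supseteq\Omega$, then $M^{\sigma}=\Omega_K$. If
$0\neq M\subseteq\Omega_{\reg}$, then $M^{\sigma}=\Omega_{\reg,K}$.
\end{corollary}

\begin{proof}
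Formula (\ref{gr}) gives $\sigma^{-1}W_m(M)\subseteq W_m(\Omega)$ for all $M$
and $\sigma$, and the first two assertions follow. In the last case
$V_m(M)=0$ for $m<d$, while $V_d(M)$ is the whole field $E_d=B_d$. Thus
$M^{\sigma}=\Omega_{[d],K}$.
\end{proof}

\section{The invariants mod $p$ for ideals of Artin type}

Let $\cI(\fa^{\lambda})\subseteq\QQ[X]$ be the multiplier ideal of $\fa$ with
exponent $\lambda$. Powers and multiplier ideals with exponent $\leq 0$ are
understood to be the unit ideal. Let $N$ be a common denominator of the jumping
coefficients of $\fa$. We consider the extended Rees algebra
$$A=\QQ[X,z,f_1z^{-N},\ldots,f_rz^{-N}]
=\bigoplus_{k\in\ZZ}\fa_{\QQ}^{\lceil k/N\rceil}z^{-k}.$$
The open set $U=\{z\neq 0\}$ of $\Spec A$ is $\bA^n\times{\mathbb G}_m$. We say
that $\fa$ is \emph{of Artin type} if, for some such $N$, there is a projective
resolution $Y\to\Spec A$ that is an isomorphism over $U$, such that
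$D=Y\smallsetminus U$ has simple normal crossings and satisfies $(*)$. We then
use the notation of \S 3, and in particular the field $K$.

\begin{theorem}\label{main}
Let $\fa$ be of Artin type. Given $J$, let $\alpha$ be the least number such
that $\cI(\fa^{\alpha})\subseteq J_{\QQ}$. There is a class function $\gamma_J$
on $\Gal(K/\QQ)$, all of whose values are roots of $b_{\fa}$, such that
$$\nu^J_{\fa}(p^e)=\alpha p^e+\gamma_J(\Fr_p^e)$$
for all sufficiently large $p$ and all $e\geq 1$.
\end{theorem}

We first identify $\Omega$ and $\Omega_{\reg}$. The computation is of a
familiar kind (compare \cite[\S 5]{HY} for Rees algebras). Put
$\theta=dX\wedge dz/z$.

\begin{lemma}\label{mult}
We have
$$\Omega_{\reg}=\bigoplus_{k\in\ZZ}\cI(\fa^{k/N})z^{-k}\theta,\qquad
\Omega=\bigoplus_{k\in\ZZ}\cI(\fa^{(k-1)/N})z^{-k}\theta=z^{-1}\Omega_{\reg}.$$
\end{lemma}

\begin{proof}
A form $\eta\in\Omega_*$ lies in $\Omega$ (respectively in $\Omega_{\reg}$) if
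and only if $1+\ord_F\eta\geq 0$ (respectively $>0$) for every prime divisor
$F$ over $\Spec A$ with $\ord_Fz>0$. Take a log resolution $X'\to\bA^n$ on
which $\fa$ defines the divisor $\sum a_iF_i$ and the relative canonical
divisor is $\sum k_iF_i$. Every $F$ as above has a center on $X'\times\bA^1$,
and $0<N\ord_Fz\leq\sum_ia_i\ord_F(F_i)$. Logarithmic forms pull back to
logarithmic forms, so for $h\in\QQ[X]$ we get
$$1+\ord_F(hz^{-k}\theta)\geq\sum_i(\ord_{F_i}h+k_i+1)\ord_F(F_i)-k\ord_Fz.$$
It follows that $hz^{-k}\theta$ lies in $\Omega$ if
$\ord_{F_i}h+k_i+1\geq ka_i/N$ for all $i$, and in $\Omega_{\reg}$ if these
inequalities are strict. For the converse, use the monomial valuation with
weights proportional to $(N,a_i)$ along $F_i$ and $z=0$, where $a_i>0$. For
this valuation both estimates are equalities, and the order of
$\sum_kh_kz^{-k}\theta$ is the minimum of the orders of its terms. Finally, the
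strict inequalities define $\cI(\fa^{k/N})$, and the weak ones define
$\cI(\fa^{k/N-\varepsilon})=\cI(\fa^{(k-1)/N})$.
\end{proof}

For $\gamma\in\frac1N\ZZ$, put $M_{\gamma}=Az^{N\gamma}\theta$. These modules
decrease as $\gamma$ increases. They lie in $\Omega_{\reg}$ for $\gamma\geq 0$,
and there is $\gamma_0$ such that they contain $\Omega$ for
$\gamma\leq\gamma_0$. With $q=p^e$, the formula for $C$ gives
\begin{equation}\label{graded}
C^e(M_{\gamma,\fP})=\bigoplus_{\alpha\in\frac1N\ZZ}
C^e\big(\fa_{\fP}^{\lceil\alpha q+\gamma\rceil}\big)\,z^{-N\alpha}\theta .
\end{equation}
By Proposition~\ref{key}, $M_{\gamma}^{\sigma}$ is graded modulo infinitely
many primes. Hence it is graded, and we write
$$M_{\gamma}^{\sigma}=\bigoplus_{\alpha}I(\alpha,\gamma,\sigma)\,
z^{-N\alpha}\theta$$
with ideals $I(\alpha,\gamma,\sigma)\subseteq K[X]$. By Corollary~\ref{extreme}
and Lemma~\ref{mult}, these ideals decrease from $\cI(\fa^{\alpha-1/N})_K$ to
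$\cI(\fa^{\alpha})_K$ as $\gamma$ goes from $\gamma_0$ to $0$.

\begin{proof}[Proof of Theorem~\ref{main}]
The number $\alpha$ exists by Skoda's theorem. It is a jumping coefficient, so
it is a positive element of $\frac1N\ZZ$. By the above, there is a largest
$\gamma\in\frac1N\ZZ$ such that $I(\alpha,\gamma,\sigma)\not\subseteq J_K$. We
call it $\gamma_J(\sigma)$.

Let $\sigma=\Fr_{\fP}^e$ and $\gamma=\gamma_J(\sigma)$. For almost all $\fP$,
formulas (\ref{root}), (\ref{keyeq}) and (\ref{graded}) give
$$\fa_p^{\lceil\alpha q+\gamma\rceil}\not\subseteq J_p^{[q]},\qquad
\fa_p^{\lceil\alpha q+\gamma+1/N\rceil}\subseteq J_p^{[q]} .$$
The two exponents are therefore different. Since
$\alpha q+\gamma\in\frac1N\ZZ$, this number must be an integer, and it equals
$\nu^J_{\fa}(q)$.

By Chebotarev's theorem, each $\sigma$ is $\Fr_{\fP}$ for infinitely many
$\fP$. As $\nu^J_{\fa}(p)$ does not depend on the prime $\fP$ over $p$,
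$\gamma_J$ is a class function. By Proposition~\ref{cong}, the rational number
$b_{\fa}(\gamma_J(\sigma))$ vanishes modulo infinitely many primes, so it is
zero.
\end{proof}

We next determine which roots appear. Call $\gamma\in\frac1N\ZZ$
\emph{residual} if $V_m(M_{\gamma})\neq V_m(M_{\gamma+1/N})$ for some $m$. This
condition involves only residues and derivatives in characteristic zero. Recall
from \cite[Propositions 4.2 and 6.13]{QG1} that the sets
$$\nu^{\bullet}(p^e)=\{\ell\geq 0\mid C^e(\fa_p^{\ell})\neq
C^e(\fa_p^{\ell+1})\}$$
decrease with $e$, and that the \emph{Bernstein-Sato roots} of $\fa_p$ are the
$p$-adic limits of sequences $\ell_e\in\nu^{\bullet}(p^e)$.

\begin{theorem}\label{which}
If $\fa$ is of Artin type, then the following sets are equal:
\begin{enumerate}
\item[(a)] the set of residual numbers;
\item[(b)] the set of all values of all the functions $\gamma_J$;
\item[(c)] the set of the values $\gamma_J(1)$;
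\item[(d)] the set of Bernstein-Sato roots of $\fa_p$, for any sufficiently
large $p$.
\end{enumerate}
In particular, the last set does not depend on $p\gg 0$, and it consists of
roots of $b_{\fa}$.
\end{theorem}

\begin{proof}
If $\gamma$ is not residual, then
$M_{\gamma}^{\sigma}=M_{\gamma+1/N}^{\sigma}$ for all $\sigma$, so $\gamma$ is
not in (b). If $\gamma$ is residual, then
$M_{\gamma}^1\neq M_{\gamma+1/N}^1$ by (\ref{gr}). Choose $\alpha$ with
$I(\alpha,\gamma,1)\neq I(\alpha,\gamma+\frac1N,1)$. The second ideal is
defined over $\QQ$, so it equals $J_K$ for some $J\subseteq\ZZ[X]$. It contains
$\cI(\fa^{\alpha})$, and hence a power of $\fa$, but it does not contain
$\cI(\fa^{\alpha-1/N})$. Thus $\alpha$ is the number attached to $J$ in
Theorem~\ref{main}, and $\gamma_J(1)=\gamma$. This proves that the first three
sets are equal.

Letting $e$ run through the multiples of $[K:\QQ]$ in Theorem~\ref{main}, we
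see that the finite set (c) is contained in (d) for $p\gg 0$. For the converse,
take $\fP$ such that (\ref{keyeq}) holds for all $M_{\gamma}$ with
$\gamma_0\leq\gamma\leq 0$, and such that the equalities among the modules
$M_{\gamma}^{\sigma}$, $\Omega$ and $z\Omega$ persist. Then
$C^e(M_{0,\fP})=zC^e(M_{\gamma_0,\fP})$, which means that
$$C^e\big(\fa_p^{\lceil(\alpha-1/N)q\rceil}\big)=
C^e\big(\fa_p^{\lceil\alpha q+\gamma_0\rceil}\big)
\quad\text{for all }\alpha\in\tfrac1N\ZZ .$$
Given $\ell\in\nu^{\bullet}(q)$, choose $\alpha$ with
$(\alpha-\frac1N)q\leq\ell<\alpha q$, and put $\gamma=\ell-\alpha q$. The last
equality forces $\gamma_0\leq\gamma<0$, and then (\ref{graded}) shows that
$\gamma$ is residual. If $p$ does not divide $N$, every element of
$\nu^{\bullet}(q)$ is thus congruent mod $q$ to an element of the finite set
(a). Hence (d) is contained in (a).
\end{proof}

We turn to examples of ideals of Artin type. A linear action of a connected
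reductive group $G$ on $\CC^n$ is \emph{multiplicity-free} if no irreducible
representation occurs twice in $\CC[X]$. Equivalently, a Borel subgroup has a
dense orbit. The diagonal torus has this property, and so do the usual actions
on generic, symmetric and skew-symmetric matrices.

\begin{theorem}\label{spherical}
Consider a multiplicity-free action of $G$ on $\CC^n$.
\begin{enumerate}
\item[(i)] If the integral closure of $\fa_{\CC}$ is $G$-stable, then $\fa$ is
of Artin type.
\item[(ii)] If $\fa_{\CC}$ itself is $G$-stable, then there is a positive
integer $N'$, depending only on $\fa$, such that for every $J$ the constant
term $\gamma_J(\Fr_p^e)$ depends only on $p^e$ modulo $N'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take any common denominator $N$ of the jumping coefficients. The
normalization $S$ of $\Spec A$ depends only on the integral closure of $\fa$,
so $G'=G\times\CC^*$ acts on $S_{\CC}$. Let $Y\to S$ be the functorial log
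resolution of the divisor of $z$. It commutes with field extensions and with
smooth morphisms, so the action lifts to $Y_{\CC}$ (see \cite[Chapter 3]{Ko}).
A Borel subgroup of $G'$ has a dense orbit in $Y_{\CC}$, and therefore $G'$ has
only finitely many orbits (see \cite[\S 25]{Ti}).

Let $Z$ be a component over $\CC$ of a contracted stratum. It is $G'$-stable,
so it has a dense orbit. A general fiber of $Z$ over its image in $S_{\CC}$ is
smooth and projective of positive dimension, and it contains a dense
homogeneous space under a linear algebraic group. Its components are therefore
unirational, and carry no nonzero regular top form. Since $\omega_Z$ restricts
to the canonical bundle of a general fiber, $H^0(Z,\omega_Z)=0$.

(ii) Now $G'$ acts on $A_{\CC}$ as well. Fix $m$, and let $\epsilon_m$ be the
projector for the module $\Omega$. By (\ref{gr}) and Corollary~\ref{extreme},
the Poincar\'e residue maps $\Omega_{[m],\CC}$ equivariantly onto
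$\epsilon_mH_{m,\CC}$. The source lies in $\CC[X,z^{\pm 1}]\theta$, so the
target is a multiplicity-free $G'$-module.

An element $\zeta$ of the Lie algebra of $G'$ acts on top forms on $Z_{m,\CC}$
by the Lie derivative $g\mapsto\sum_i\partial_i(\zeta(t_i)g)$, and
$\zeta(t_i)\in A_{\CC}$. This operator commutes with every
$\Delta_m$-equivariant matrix. Hence $\End_{\Delta_m}(W_m(\Omega)_{\CC})$ acts
on $\epsilon_mH_{m,\CC}$ by $G'$-endomorphisms. The action is faithful because
$H_m$ spans $E_m$. It follows that this algebra is commutative, so
$W_m(\Omega)_{\CC}$ is a multiplicity-free $\Delta_m$-module.

Let $N'$ be a common multiple of the orders of the $\Delta_m$. We may assume
that $K$ contains the group $\mu_{N'}$ of $N'$th roots of unity, since
enlarging $K$ does not change the $\Delta_m$. Every submodule $W_m(M_{\gamma})$
of $W_m(\Omega)$ is then the image of $W_m(\Omega)$ under a central idempotent
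of $\QQ(\mu_{N'})[\Delta_m]$. As $W_m(\Omega)$ is Galois stable,
$\sigma^{-1}W_m(M_{\gamma})$ depends only on the restriction of $\sigma$ to
$\QQ(\mu_{N'})$. The same is then true of $M_{\gamma}^{\sigma}$ and of
$\gamma_J(\sigma)$.
\end{proof}

\begin{remark}\label{local}
In \cite{MTW} and \cite{BMS2} the invariants are computed in the local ring at
the origin. Theorems~\ref{main} and \ref{spherical} hold for this version too:
one tests all inclusions in $J$ after localizing. In the setting of
Theorem~\ref{spherical}(i), the local invariants still give every residual
number $\gamma$. Indeed, by (\ref{gr}), for some $m$ the module
$M_{\gamma}^1/M_{\gamma+1/N}^1$ has a nonzero subquotient that is supported on
$T_m$ and torsion-free over $K[t]$. Its support therefore contains the image of
a stratum. The closure of the projection of this image to $\CC^n$ is
$G$-stable, so it contains the origin, which is the only closed orbit. Since
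the module has finitely many homogeneous generators, one of its graded pieces
is nonzero at the origin. We choose $\alpha$ accordingly in the proof of
Theorem~\ref{which}.
\end{remark}

\section{Roots of Bernstein-Sato polynomials for non-degenerate ideals}

In this section $\fa$ is non-degenerate. It is of Artin type by
Theorem~\ref{spherical}, applied to the diagonal torus.

\begin{theorem}\label{all}
Suppose that $n=2$, or that $\fa$ has the same integral closure as
$(X_1^{d_1},\ldots,X_k^{d_k})$. Then every root of $b_{\fa}$ is residual.
\end{theorem}

Corollary~\ref{intro} follows from this together with Theorems~\ref{main} and
\ref{which}. For the proof we compare the spaces $V_m(M_{\gamma})$ with a
filtration on nearby cycles. From here on we extend scalars to $\CC$.

Let $P$ be the Newton polyhedron of the integral closure of $\fa$. A facet $Q$
of $P$ that is not in a coordinate hyperplane has an equation $L_Q=1$, with
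$L_Q$ linear. Choose $N$ such that all $NL_Q$ have integer coefficients. By
\cite{Ho}, it is a common denominator of the jumping coefficients. The
normalization $S$ of $\Spec A$ is the affine toric variety whose monomials are
the $X^uz^k$ with $u\in\NN^n$ and $NL_Q(u)+k\geq 0$ for all $Q$. The divisor
$D_S$ of $z$ on $S$ is reduced, with one component $D_Q$ for each $Q$. The
resolution $Y$ from the proof of Theorem~\ref{spherical} is toric.

The functions $X$, $y_j=f_jz^{-N}$ and $z$ define a finite map
$\phi\colon S\to\bA^{n+r+1}$. Let $\cM$ be the right $\cD$-module direct image
of $\omega_U$ under $\phi|_U$. It contains $\Omega_*$, and $z$ acts on it
bijectively. Put
$$\xi=z\partial_z,\qquad
\cD_0=\CC\langle X,y,z,\partial_X,\partial_y,\xi\rangle,\qquad
\cG^j=\theta z^j\cD_0\subseteq\cM .$$

\begin{lemma}\label{minpoly}
Up to a scalar, the minimal polynomial of $\xi$ on $\cG^j/\cG^{j+1}$ is
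$b_{\fa}((\xi+j)/N)$.
\end{lemma}

\begin{proof}
Since $\xi z^j=z^j(\xi+j)$, we may assume $j=0$. As $\xi$ is central in $\cD_0$
modulo $z$, it is enough to consider the generator $\theta$. Where $z\neq 0$,
use the coordinates $(X,w,z)$ with $w=z^Ny$. Then $\cM$ is the external product
of the module of the graph $w=f(X)$ with $\omega_{{\mathbb G}_m}$, and
$\theta=\delta\otimes dz/z$. Moreover $y=z^{-N}w$ and
$\partial_y=z^N\partial_w$, while $\xi$ becomes
$z\partial_z+N\sum_jw_j\partial_{w_j}$. Grade $\cM$ by the powers of $z$. The
part of degree zero of $\cG^1$ is $\delta\cdot V^1\cD\otimes dz/z$, and in
degree zero $\xi$ acts as $N\sum_jw_j\partial_{w_j}$. On passing to left
modules this operator becomes $-N\sum_j\partial_{w_j}w_j$, and we conclude by
(\ref{veq}).
\end{proof}

Let $\Psi$ be the generalized kernel of $\xi$ on $\cG^{-k}/\cG^0$ for $k\gg 0$,
and let $\Psi^j$ be the filtration induced by the $\cG^j$. These are
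$\xi$-stable $\cD$-modules in the variables $(X,y)$. By Lemma~\ref{minpoly},
$j/N$ is a root of $b_{\fa}$ if and only if $\Psi^j\neq\Psi^{j+1}$.

We use the theorem of Kashiwara and Malgrange (\cite{Ka}, \cite{Ma}). Since the
roots are negative, it says that $\Psi$ is the regular holonomic module
corresponding to the unipotent nearby cycles of $\cM$ along $z$, and that $\xi$
corresponds to a nonzero multiple of the logarithm of the monodromy.
Non-integral eigenvalues of $\xi$ on $\cG^0/\cG^1$ give eigenvalues of the
monodromy different from $1$. As $\phi$ is finite, the nearby cycles of $\cM$
are $\phi_*\psi$, where $\psi=\psi_z\CC_S[n]$. In both cases of the theorem we
will see that the monodromy on $\psi$ is unipotent. Thus all roots of $b_{\fa}$
lie in $\frac1N\ZZ$, and $\Psi$ corresponds to $\phi_*\psi$.

For $m\leq n$, we choose the functions $t$ of \S 3 to be part of a system
$(t,v)$ of linear coordinates, defined over $\QQ$, on the $(X,y)$-space. For a
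holonomic module $\mathcal L$ supported on $T_m$, put
$$\Pi_m(\mathcal L)=\Big(\mathcal L\big/\sum_i\mathcal L\,\partial_{v_i}\Big)
\otimes_{\CC[t]}\CC(t).$$
This is the generic fiber of the direct image under $t$, which is finite on
$T_m$. Hence $\Pi_m$ is exact, and $\Pi_m(\mathcal L)=0$ if and only if the
support of $\mathcal L$ has dimension $<m$.

If $\zeta$ is a vector field on $U$, then for the right actions on forms we
have $\rho_m(\eta\cdot\zeta)=\sum_i\rho_m(\zeta(t_i)\eta)\cdot\partial_i$. This
is seen in the coordinates $(u,t)$, because $\rho_m$ kills derivatives with
respect to $u$. By the definition of the direct image, $\rho_m$ therefore
extends to a $\CC[t,\partial_t]$-linear map $\cM\to E_m$ that kills
$\cM\partial_z$ and all $\cM\partial_{v_i}$. Here $E_m$ and $V_m$ are taken
with scalars extended to $\CC(t)$. The image of $\cG^j$ spans $V_m(M_{j/N})$.
In particular the extension kills $\cG^0$, and it also kills $\cM\xi$. We
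obtain a map
\begin{equation}\label{ext}
\rho_m\colon\Psi\longrightarrow E_m\quad\text{such that}\quad
\rho_m(\Psi^j)\text{ spans }V_m(M_{j/N}).
\end{equation}

\begin{lemma}\label{top}
If the support of $\Psi^j/\Psi^{j+1}$ has dimension $n$, then $j/N$ is
residual.
\end{lemma}

\begin{proof}
The components of $Z_n$ are the strict transforms of the $D_Q$. Since $S$ is
affine, $\rho_n(\Omega)$ spans $E_n$, so (\ref{ext}) induces a surjection
$\Pi_n(\Psi)\to E_n$. As $D_S$ is reduced, $\psi$ is generically $\CC[n]$ on
it. Thus both spaces have dimension equal to the degree of $D_S$ over $\bA^n$,
and the surjection is an isomorphism. By exactness,
$\Pi_n(\Psi^j/\Psi^{j+1})\simeq V_n(M_{j/N})/V_n(M_{(j+1)/N})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Suppose first that $\fa$ has the same integral closure as
$(X_1^{d_1},\ldots,X_k^{d_k})$. Then $S$ is an affine space, with coordinates
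$X_iz^{-N/d_i}$ for $i\leq k$, $X_i$ for $i>k$, and $z$. Hence
$\psi=\CC_{D_S}[n]$. Its direct image by the finite map $\phi$ is the
intersection complex of a local system with finite monodromy. All of its
nonzero subquotients therefore have support of dimension $n$, and
Lemma~\ref{top} applies to every root.

Now let $n=2$. We divide the argument into three steps.

\smallskip

\emph{Step 1: the nearby cycles.} The $D_Q$ form a chain of affine toric
surfaces through the fixed point $o$ of $S$. Two consecutive ones meet along a
line $\Lambda_a$, where $a$ is the common vertex of the two edges. Both
coordinates of such a vertex are positive. The other pairs meet only at $o$.

Away from $o$ and the $\Lambda_a$, the function $z$ is a submersion along
$D_S$. Along $\Lambda_a\smallsetminus\{o\}$, the variety $S$ is locally the
product of a line with a surface $\tau\tau'=z^l$, so the Milnor fiber is an
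annulus up to homotopy. At $o$, the function $z$ is homogeneous for a positive
grading, so its Milnor fiber has the homotopy type of $\{z=1\}=\CC^2$. The
cohomology sheaves of $\psi$ are thus $\CC_{D_S}$ in degree $-2$ and, in degree
$-1$, the extension by zero $\mathcal H$ of a local system of rank one on the
union of the $\Lambda_a\smallsetminus\{o\}$. The monodromy acts trivially on
both, so it is unipotent. Using also the exact sequence
$$0\to\CC_{D_S}\to\bigoplus_Q\CC_{D_Q}\to\bigoplus_a\CC_{\Lambda_a}\to 0,$$
we get submodules $\cK_1\subseteq\cK_2\subseteq\Psi$ such that $\cK_1$,
$\cK_2/\cK_1$ and $\Phi:=\Psi/\cK_2$ correspond respectively to
$$\bigoplus_a\phi_*\CC_{\Lambda_a}[1],\qquad
\bigoplus_Q\phi_*\CC_{D_Q}[2],\qquad\phi_*\mathcal H[1].$$
They have the following properties.
\begin{enumerate}
\item[(1)] Every nonzero subquotient of $\cK_2/\cK_1$ has support of dimension
$2$. Indeed, $D_Q$ has quotient singularities, so $\CC_{D_Q}[2]$ is its
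intersection complex.
\item[(2)] $\cK_2$ has no nonzero quotient with support of dimension $\leq 1$,
and $\Phi$ has none with finite support. This is because they correspond to
sheaves placed in degrees $-2$ and $-1$.
\item[(3)] $\cK_2\xi=0$ and $\cK_1\subseteq\Psi\xi$. Indeed, by the
Picard-Lefschetz formula for $\tau\tau'=z^l$, the image of the logarithm of the
monodromy on $\psi$ agrees with $\bigoplus_a\CC_{\Lambda_a}[1]$ away from $o$,
and the latter has no nonzero quotient supported at $o$.
\end{enumerate}

\smallskip

\emph{Step 2: residues along the lines.} Let $\Phi^j$ be the image of $\Psi^j$
in $\Phi$. We claim that $\rho_1$ induces an injection $\Pi_1(\Phi)\to E_1$,
and that $\Phi^{-N}=\Phi$.

Let $\mathcal N$ be the largest $\cD$-submodule of $\Psi$ killed by $\rho_1$.
By (\ref{kill}), each element of $\Psi$ is sent into $\mathcal N$ by a power of
the ideal of $T_1$. Hence $\Psi/\mathcal N$ is supported on $T_1$, and
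$\cK_2\subseteq\mathcal N$ by (2). Thus $\rho_1$ factors through $\Phi$.

Let $g_a$ be the greatest common divisor of $N$ and the coordinates of $a$.
Then $\chi_a=X^{a/g_a}z^{-N/g_a}$ is a coordinate on $\Lambda_a$, and it
vanishes on the other lines. The linear form $t$ restricts on $\Lambda_a$ to a
nonzero multiple of $\chi_a^{g_a}$. Therefore $\dim\Pi_1(\Phi)=\sum_ag_a$. For
$1\leq i\leq g_a$, the logarithmic form
$$\chi_a^i\,\frac{dX}{X}\wedge\frac{dz}{z}
=X^{ia/g_a-(1,1)}\,z^{-Ni/g_a}\,\theta$$
lies in $M_{-1}$, because both coordinates of $a$ are positive. Its residue
along a one-dimensional stratum of $Y$ that maps onto $\Lambda_a$ is
$\pm\chi_a^{i-1}d\chi_a$, and its residue along those that map onto the other
lines is zero. These $\sum_ag_a$ residues are linearly independent over
$\CC(t)$. It follows that $\Pi_1(\Phi^{-N})=\Pi_1(\Phi)$, and that $\rho_1$ is
injective on this space. So $\Phi/\Phi^{-N}$ has finite support, and it is zero
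by (2).

\smallskip

\emph{Step 3: conclusion.} By Step 2, $\Psi=\Psi^{-N}+\cK_2$. By (3) we get
$\cK_1\subseteq\Psi\xi=\Psi^{-N}\xi\subseteq\Psi^{-N}$. Hence $\Psi/\Psi^{-N}$
is a quotient of $\cK_2/\cK_1$. By (1) and Lemma~\ref{top}, every root less
than $-1$ is residual.

It remains to treat a root $j/N$ with $-N\leq j<0$. The group $\mu_N$ acts on
$\cM$ by scaling $z$ and fixing $X$ and $y$. It acts on $\Psi$ by automorphisms
commuting with $\xi$, and on $\Psi^i/\Psi^{i+1}$ through the $i$th power
character. It preserves $\cK_1$ and $\cK_2$, since (1) and (2) characterize
them in terms of supports. Let the subscript $(j)$ denote the summand on which
$\mu_N$ acts through the $j$th power.

If $\Phi_{(j)}=0$, then (3) gives $\Psi_{(j)}\xi=0$ and hence
$(\cK_1)_{(j)}=0$. So $\Psi_{(j)}$ is a summand of $\cK_2/\cK_1$, and $j/N$ is
residual by (1) and Lemma~\ref{top}. Suppose that $\Phi_{(j)}\neq 0$. Since
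$\Phi^{-N}=\Phi$ and $\Phi^0=0$, we have $\Phi^j/\Phi^{j+1}\simeq\Phi_{(j)}$,
and this module has one-dimensional support by (2). By Step 2 and (\ref{ext}),
$V_1(M_{j/N})\neq V_1(M_{(j+1)/N})$. So $j/N$ is residual in this case too.
\end{proof}

\section{Examples}

The first two examples show that Frobenius classes cannot be replaced by
congruence classes in Corollary~\ref{intro}(i). The third shows that
Corollary~\ref{intro}(ii) does not extend to all non-degenerate ideals. We
write $\fm$ for the ideal of the origin and $\one=(1,\ldots,1)$. On
polynomials, $C$ sends $X^{pb-\one}$ to $X^{b-\one}$ and kills all other
monomials.

\begin{example}
Let $\fa=(f_1,f_2,h)\subseteq\ZZ[x,y]$, where
$$f_1=x^8+2y^8,\qquad f_2=x^4y^4,\qquad h=x^6y^3+x^3y^6 .$$
Its integral closure over $\QQ$ is $\fm^8$. Let $J$ be generated by $h$ and by
the $x^iy^{9-i}$ with $i\neq 3,6$. Note that $J\supseteq\fm^{10}$. We claim
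that for a prime $p\equiv 1$ (mod $8$),
$$\nu^J_{\fa}(p)=\frac{11p-3}{8}\quad\text{if and only if $2$ is not an eighth
power mod $p$.}$$

Put $\ell=(11p-3)/8$. For reasons of degree,
$C(\fa_p^{\ell+1})\subseteq\fm^{10}$ and $C(\fa_p^{\ell})\subseteq\fm^9$. Hence
$\nu^J_{\fa}(p)\leq\ell$. Equality holds exactly when some element of
$\fa_p^{\ell}$ of degree $8\ell+1$ has different coefficients at
$x^{7p-1}y^{4p-1}$ and at $x^{4p-1}y^{7p-1}$. Looking at exponents mod $4$, we
see that neither monomial occurs in $xf_1^af_2^b$ or $yf_1^af_2^b$. It remains
to consider $hf_1^af_2^b$ with $a+b=\ell-1$. Both coefficients vanish unless
$i=(p-1-b)/2$ is an integer between $0$ and $a$. In that case their difference
is
$$\binom{a}{i}\big(2^i-2^{a-i}\big)=
\binom{a}{i}\,2^i\big(1-2^{3(p-1)/8}\big).$$
Since we may take $b=p-1$ and $i=0$, the claim follows.

The field $\QQ(\sqrt[8]{2})$ is not contained in a cyclotomic field. Hence, for
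every $N'$, each alternative occurs for infinitely many primes $p\equiv 1$ (mod
$8N'$). There is thus no modulus for which $\nu^J_{\fa}(p)$ is eventually a
polynomial in $p$ on each congruence class.
\end{example}

\begin{example}
The splitting law of any number field can be realized in the same way. Let $L$
have degree $n\geq 2$ over $\QQ$, with basis $\beta_1,\ldots,\beta_n$, and let
$u_1,\ldots,u_n$ be the conjugates of the linear form $\sum_j\beta_jX_j$. Let
$c_1,\ldots,c_n$ be the corresponding conjugates of a primitive element of $L$
with nonzero trace. Fix $d>2n$, and let $R$ be the ring of symmetric
polynomials in $u_1^d,\ldots,u_n^d$. Choose a multiple $k$ of $d$ such that
$R_k$ generates the algebra $\bigoplus_iR_{ik}$. Put
$$h_i=u_i^{k+1-2n}(u_1\cdots u_n)^2,\qquad h=\sum_ic_ih_i,\qquad
\fa=(R_k,h).$$
Let $J$ be generated by $\fm^{k+2}$, by $h$, and by the monomials in $u$ of
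degree $k+1$ other than the $h_i$. Both ideals are defined over $\QQ$, and the
integral closure of $\fa$ is $\fm^k$.

Let $p\equiv 1$ (mod $k$) be large, and put $\ell=((k+n+1)p-n-1)/k$. As before,
$\nu^J_{\fa}(p)\leq\ell$, and only the elements of $\fa_p^{\ell}$ of degree
$k\ell+1$ matter. We compute $C$ in the coordinates $u$, where it preserves
exponents mod $d$. Therefore no $h_i$ occurs in $C(u_jR_{k\ell})$. For
$g\in R_{k(\ell-1)}$, the coefficient of $h_i$ in $C(hg)$ is
$c_i^{1/p}\kappa(g)$, where $\kappa(g)$ is independent of $i$ by symmetry.
Moreover, $\kappa(g)=1$ for $g=\sum_j(h_ju_1\cdots u_n)^{p-1}$. Hence
$\nu^J_{\fa}(p)<\ell$ exactly when the vectors $(c_i^{1/p})$ and $(c_i)$ are
proportional. As the trace is nonzero, they are then equal. We conclude that
$\nu^J_{\fa}(p)<\ell$ if and only if $p$ splits completely in $L$.
\end{example}

\begin{example}
Let $n=3$ and
$$\fa=(X_1^4+X_1^3X_2X_3,\ X_1^2X_2^3,\ X_2^3X_3^3).$$
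We show that $-\frac23$ is a root of $b_{\fa}$ that is not residual. Write the
generators as $f_1=X^{a_1}(1+X^v)$, $f_2=X^{a_2}$ and $f_3=X^{a_3}$, with
$v=(-1,1,1)$. The ideals $(x^4+x^3y,y^3)$ and $(x^4,y^3)$ have the same
integral closure. Substituting $x=X_1$ and $y=X_2X_3$, we see that $\fa$ is
non-degenerate, and that its Newton polyhedron has vertices $a_1,a_2,a_3$. This
polyhedron is cut out in the positive orthant by $w_i\geq 12$, where the linear
forms $w_i$ take the following values:
$$\begin{array}{c|ccccc}
 & a_1 & a_2 & a_3 & v & \one\\ \hline
w_1=(3,2,2) & 12 & 12 & 12 & 1 & 7\\
w_2=(3,4,0) & 12 & 18 & 12 & 1 & 7\\
w_3=(6,0,4) & 24 & 12 & 12 & -2 & 10
\end{array}$$
With $a(s)=\sum_js_ja_j$, we have the formal expansion
$$f^s=\sum_{k\geq 0}\binom{s_1}{k}X^{a(s)+kv}.$$

To see that $-\frac23$ is a root, compare the coefficients of $X^{a(s)+v}$ in
(\ref{feq}), and then substitute $s=(\varepsilon,-2\varepsilon,-\frac23)$. The
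left-hand side gives $\varepsilon\,b_{\fa}(-\frac23-\varepsilon)$. The
right-hand side is a sum of terms indexed by $c$ and $k$. Put
$d=a(c)+(k-1)v$. Such a term is divisible by the product of the following
factors: $\binom{s_1+c_1}{k}$; the factor $\binom{s_1}{-c_1}$ if $c_1<0$; and
the $i$th coordinate of $a(s)+v+\one$ for each $i$ with $d_i>0$, which arises
when the exponent of $X_i$ is lowered by differentiation.

After the substitution, $a(s)+v+\one=(0,-6\varepsilon,0)$. So the term vanishes
unless $d_1\leq 0$ and $d_3\leq 0$. In that case $w_1(d)=11+k>0$ forces
$d_2>0$, which gives one factor $\varepsilon$. Moreover
$w_3(d)=14+12c_1-2k\leq 0$, so either $c_1<0$ or $k>c_1\geq 0$. In both cases a
binomial coefficient gives a second factor $\varepsilon$. Thus $\varepsilon^2$
divides $\varepsilon\,b_{\fa}(-\frac23-\varepsilon)$, and
$b_{\fa}(-\frac23)=0$.

Suppose now that $-\frac23$ is residual. By Theorems~\ref{main} and
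\ref{which}, there is $\alpha\in\frac1{12}\ZZ$ such that for infinitely many
$p$ the number $\ell=\alpha p-\frac23$ is an integer and
$C(\fa_p^{\ell})\not\subseteq\cI(\fa^{\alpha})_p$. By \cite{Ho},
$\cI(\fa^{\alpha})$ is spanned by the monomials $X^{b-\one}$ with
$w_i(b)>12\alpha$ for all $i$. Hence there are $b,u,s\in\NN^3$ with $|s|=\ell$,
an integer $k$ with $0\leq k\leq s_1$, and an index $i$, such that
$$pb=u+\one+a(s)+kv,\qquad\binom{s_1}{k}\not\equiv 0\pmod p,\qquad
w_i(pb)\leq 12\ell+8 .$$
The table gives $w_3(pb)\geq 12\ell+10$, so $i$ is $1$ or $2$. In both cases
the inequality forces $u_2=0$, $k\leq 1$ and $w_i(pb)=12\ell+7+k$. Since $p$
divides $12\ell+8$, we get $k=1$. The second coordinate of $pb$ is then
$3(\ell-s_1)+2$. As $p$ divides $3\ell+2$, it divides $s_1=\binom{s_1}{k}$,
which is a contradiction.
\end{example}

\end{document}
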